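# The Bienstock–Zuckerberg rank of the matching polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au and Tunçel showed that the rank of the fractional matching polytope of $K_{2n+1}$, under their strengthening of the Bienstock–Zuckerberg operator, lies between $\sqrt{2n}-\frac32$ and $2n-1$. We prove that it is exactly $2n-2$ for every $n\ge2$, for both the original and the strengthened operator. We give an exact formula for the integrality gap, valid for large $n$ at all levels above about $\sqrt{2n}$, and show that the gap closes along a Gaussian curve. With the semidefinite constraint added, the rank is $\lfloor\sqrt n\rfloor$ or $\lfloor\sqrt n\rfloor+1$.

## 1. Introduction

Let $K_{2n+1}=(V,E)$, and let $\mathrm{St}(v)$ be the set of edges at $v$. Write $x(S)=\sum_{e\in S}x_e$ and
$$s_v=1-x(\mathrm{St}(v)),\qquad P_n=\{x\in\mathbb R^E_{\ge0}: s_v\ge0\text{ for all }v\}.$$
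By Edmonds' theorem [Ed], the integer hull of $P_n$ is obtained by adding the inequalities $x(E(Q))\le t$ for all vertex sets $Q$ of size $2t+1$. Here $E(Q)$ is the set of edges inside $Q$.

We study the operator $\mathrm{BZ}$ of Bienstock and Zuckerberg [BZ], its strengthening $\mathrm{BZ}'$ by Au and Tunçel [AT], and the semidefinite versions $\mathrm{BZ}_+$ and $\mathrm{BZ}'_+$. Definitions and numbering of levels follow [AT]. The *rank* is the first level $k\ge1$ that gives the integer hull.

### Previous results

- Mathieu and Sinclair [MS] proved that the Sherali–Adams rank of $P_n$ is $2n-1$. They also analysed its integrality gap, which has a transition at level $2n-\Theta(\sqrt n)$.
- Au and Tunçel [AT, Theorem 6] proved that the $\mathrm{BZ}'$-rank of $P_n$, and hence its $\mathrm{BZ}$-rank, is at least $\sqrt{2n}-\frac32$. The upper bound for $\mathrm{BZ}'$ was $2n-1$, from [MS].
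- For $\mathrm{BZ}_+$ and $\mathrm{BZ}'_+$ they gave the upper bound $\sqrt{2n}+O(1)$ [AT, Theorem 14]. They announced the lower bound $\sqrt n-1$, with the proof deferred.
- For the fractional stable set polytope $\mathrm{FRAC}(K_N)=\{x\ge0:x_i+x_j\le1\ (i\ne j)\}$, they placed the $\mathrm{BZ}'$-rank between $\lceil N/2\rceil-2$ and $\lceil (N+1)/2\rceil$ [AT, Theorem 8].

I know of no later improvement of these bounds. Exponential lower bounds on the size of lifts ([Ro], and [OA] for semidefinite lifts) say nothing beyond level about $\sqrt{2n}$. At that level $\mathrm{BZ}$ already has a variable for every matching.

### New results

**Theorem 1.** For every $n\ge2$, the $\mathrm{BZ}$-rank and the $\mathrm{BZ}'$-rank of $P_n$ both equal $2n-2$.

For a level $k$, put
$$\rho_m=\min(k+1,\,2m-1),\qquad b_m=\prod_{i=1}^m\frac{\rho_i}{2i},\qquad \Phi(n,k)=\Big(n+\frac12\Big)\Big(1-\frac{b_n}{b_0+\dots+b_n}\Big).$$

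**Theorem 2.** Let $n\ge 2$, and let $\mathrm{val}(n,k)$ be the maximum of $x(E)$ over either $\mathrm{BZ}^k(P_n)$ or $\mathrm{BZ}'^k(P_n)$.

(a) If $k\ge500$ and $k(k-1)\ge2n-2$, then $\mathrm{val}(n,k)=\Phi(n,k)$.

(b) As $n\to\infty$, uniformly over all $1\le k\le 2n-2$,
$$\mathrm{val}(n,k)=n+\frac12\Big(1-e^{-(2n-k)^2/(8n)}\Big)+o(1).$$

The integer optimum is $n$ and the optimum over $P_n$ is $n+\frac12$. So almost the whole gap survives $2n-\omega(\sqrt n)$ levels.

**Theorem 3.** For every $n\ge2$, the $\mathrm{BZ}_+$-rank and the $\mathrm{BZ}'_+$-rank of $P_n$ lie in $\{\lfloor\sqrt n\rfloor,\lfloor\sqrt n\rfloor+1\}$.

The upper bound removes the factor $\sqrt2$. The lower bound is essentially the one announced in [AT], and we supply a proof.

**Theorem 4.** For every $N\ge6$, the $\mathrm{BZ}'$-rank of $\mathrm{FRAC}(K_N)$ is $\lceil (N-3)/2\rceil$.

The proof in [AT] compares $\mathrm{BZ}'^k$ with Sherali–Adams at level about $k^2$, which counts all literals in a product. We count only the *negated* literals. Every inequality of $\mathrm{BZ}'^k$ decomposes into products with at most $2k+3$ of them.

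## 2. The operators

Let $P$ be $P_n$ or $\mathrm{FRAC}(K_N)$, with coordinate set $E$. Apart from nonnegativity, each constraint of $P$ has the form $s:=1-x(R)\ge0$. Fix $k\ge1$.

- An *obstruction* is a subset $O$ of such a support $R$ with $|O|\ge2$, and with $|O|\le k+1$ or $|O|\ge|R|-k-1$.
- A *wall* is a singleton, or a set $\bigcup_{i\ne j}(O_i\cap O_j)$ formed from at most $k+1$ obstructions.
- A *tier* is a subset of a union of $k$ walls.

The operators first add the inequalities $x(O)\le|O|-1$. For our polytopes these are redundant.

Let $F=\{0,1\}^E$. Let $[S,T]$ be the set of points of $F$ equal to $1$ on $S$ and $0$ on $T$, and put $[S]=[S,\emptyset]$. Let $[S,T;U,p]$ be the set of points of $[S,T]$ with at least $p$ zeros in $U$.

**The operator $\mathrm{BZ}'^k$.** It uses a symmetric matrix $Y$ indexed by the following sets, where $S,T,U$ are disjoint and their union is a tier:

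- $[S,T]$ with $|T|\le k$;
- $[S,T;U,p]$ with $|T|<k$ and $p=k+1-|T|\le|U|$.

For a column $y$, write $y_e$ and $y_{\bar e}$ for the entries at $[\{e\}]$ and $[\emptyset,\{e\}]$. The constraints are as follows, with (B2)–(B4) imposed on every column.

**(B1)** $Y[F,F]=1$, and $Y[\alpha,\beta]$ depends only on $\alpha\cap\beta$.

**(B2)** $y_e+y_{\bar e}=y_F$, $\ 0\le y_\alpha\le y_F$, and $\sum_{e\in R}y_e\le y_F$ for each constraint support $R$.

**(B3)** For $\alpha$ of either type, $y_\alpha\le y_e$ for $e\in S$, and $y_\alpha\le y_{\bar e}$ for $e\in T$. For the two types respectively,
$$\sum_{e\in S}y_e+\sum_{e\in T}y_{\bar e}-y_\alpha\le(|S|+|T|-1)y_F,\tag{1}$$
$$\sum_{e\in U}y_{\bar e}\ge p\,y_\alpha.\tag{2}$$

**(B4)** $y_{[S,T]}+y_{[S+e,T-e]}=y_{[S,T-e]}$ for $e\in T$, and
$$y_{[S,T]}=y_{[S,T;U,p]}+\sum_{Z\subseteq U,\ |Z|<p}y_{[S\cup(U\setminus Z),\,T\cup Z]}.$$

**(B5)** $Y[\alpha,\beta]=0$ if $\mathrm{conv}(\alpha)\cap\mathrm{conv}(\beta)\cap P=\emptyset$.

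The relaxation is the set of vectors $(Y[[e],F])_{e\in E}$.

**The operator $\mathrm{BZ}^k$** [AT, Appendix A]. It differs in three ways.

1. Only walls formed from obstructions are used. Besides $F$ and the single literals, the index sets come from walls $W_1,\dots,W_\ell$ with $\ell\le k$, and subsets $T_i\subseteq W_i$ with $\sum|T_i|\le k$. Put $S=\bigcup_{i<\ell}(W_i\setminus T_i)$ and $T=\bigcup_{i<\ell}T_i$. The index sets are $[S\cup(W_\ell\setminus T_\ell),T\cup T_\ell]$ and, if $\sum|T_i|=k$ and $T_\ell\ne W_\ell$, also $[S,T;W_\ell,|T_\ell|+1]$.
2. (B4) is replaced by the equations expressing that these sets partition $[S,T]$ as $T_\ell$ varies.
3. (B5) is imposed only when $\alpha\cap\beta$ is empty or lies in $[O]$ for an obstruction $O$.

The operators $\mathrm{BZ}_+$ and $\mathrm{BZ}'_+$ add the constraint $Y\succeq0$. All four relaxations lie between the integer hull and $P$.

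**Lemma 5.** For $P_n$ with $n\ge 2$:

(a) Every nonempty matching with at most $\lfloor(k+1)/2\rfloor$ edges is a wall formed from obstructions.

(b) So is every nonempty proper subset $W$ of a star $\mathrm{St}(u)$ with $|W|\le k+1$.

(c) A matching contained in a tier has at most $k(k+1)/2$ edges.

*Proof.* (a) Choose an unmatched vertex $z$. For each edge $uv$ of the matching, take the obstructions $\{uv,uz\}$ and $\{uv,vz\}$.

(b) If $|W|=1$, use (a). Otherwise use the obstructions $W$ and $\mathrm{St}(u)$.

(c) An obstruction contains at most one edge of a matching. Each edge of a wall formed from obstructions lies in two of them. So every wall contains at most $(k+1)/2$ edges of a matching. ∎

## 3. Counting negated literals

Write $\bar x_e=1-x_e$, $\ x_I=\prod_{e\in I}x_e$ and $\bar x_T=\prod_{e\in T}\bar x_e$.

**Lemma 6.** Let $L$ be a linear functional on the real functions on $P\cap F$, with $L(1)=1$. Suppose that:

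**(C1)** $L(x_I\bar x_T)\ge0$ whenever $|T|\le2k+3$ and $I\cup T$ lies in a union of two tiers.

**(C2)** $L(s\,x_I\bar x_T)\ge0$ for each constraint $s\ge0$ of $P$, whenever $|T|\le k+1$ and $I\cup T$ is a tier.

Then $Y[\alpha,\beta]=L(1_\alpha1_\beta)$ is feasible for $\mathrm{BZ}'^k(P)$ and for $\mathrm{BZ}^k(P)$.

*Proof.* Apart from the normalisation, every equation of either operator comes from an identity between indicator functions on $P\cap F$. So the equations hold.

Every index set $\alpha$ has the form $[S,T;U,p]$ with $|T|+p\le k+1$ and $S\cup T\cup U$ a tier, where we allow $U=\emptyset$, $p=0$. Let $\mathcal C_r$ be the cone generated by the products with at most $r$ negated literals and any number of positive ones. Then $\mathcal C_r\mathcal C_{r'}\subseteq\mathcal C_{r+r'}$. The decompositions below use only variables of the tier of $\alpha$.

List the literals of $S$ before those of $T$, and split according to the first violated one. This gives
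$$1-x_S\bar x_T\in\mathcal C_{\max(1,|T|)}.\tag{3}$$

Order $U$, and let $\theta=\theta_{U,p}$ indicate that $U$ has at least $p$ zeros. Splitting by the positions of the first $p$ zeros gives $\theta\in\mathcal C_p$. Splitting by the exact set of zeros gives $1-\theta\in\mathcal C_{p-1}$ for $p\ge1$. Hence both
$$1_\alpha=x_S\bar x_T\theta\qquad\text{and}\qquad1-1_\alpha=(1-x_S\bar x_T)+x_S\bar x_T(1-\theta)$$
lie in $\mathcal C_{k+1}$.

Each inequality in (B3) has a slack function in $\mathcal C_{k+2}$:

- The first two slacks are $x_e(1-1_\alpha)$ and $\bar x_e(1-1_\alpha)$.
- If $\ell_1,\ell_2,\dots$ are the literals of $[S,T]$, the slack of (1) is $\sum_j(1-\ell_j)(1-\ell_1\cdots\ell_{j-1})$. Apply (3).
- With $\zeta=\sum_{e\in U}\bar x_e$, the slack of (2) is
$$\zeta-p1_\alpha=\zeta(1-\theta)+\sum_{e\in U}\bar x_e\,\theta_{\{f\in U:f<e\},\,p}+p\,\theta\,(1-x_S\bar x_T),$$
because the middle sum equals $\max(\zeta-p,0)$.

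In column $\beta$, each slack is multiplied by $1_\beta\in\mathcal C_{k+1}$. So (C1) gives (B3) and $0\le y_\alpha\le y_F$. The remaining inequalities are $L(s1_\beta)\ge0$, and they follow from (C2). ∎

## 4. Proof of Theorem 1

We identify the integer points of $P_n$ with matchings.

### The lower bound

Let $k\le2n-3$. Let $\mathcal M$ be the set of matchings with $n$ edges, and define
$$L(f)=\frac{\sum_{M\in\mathcal M}f(M)-f(\emptyset)}{|\mathcal M|-1}.$$
Then $L(1)=1$ and $L(x(E))=n|\mathcal M|/(|\mathcal M|-1)>n$. It remains to check (C1) and (C2).

The functions in these conditions take values in $\{0,1\}$. If $I\neq\emptyset$ they vanish at the empty matching, and there is nothing to prove. If $I=\emptyset$, we need one member of $\mathcal M$ at which the function equals $1$.

For (C2), we have $|T|\le2n-2$. The graph $K_{2n+1}-v$ splits into $2n-1$ edge-disjoint perfect matchings, and one of them avoids $T$.

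For (C1), we have $|T|\le4n-3$. The Erdős–Gallai theorem [EG] says that a graph on $N\ge2r+1$ vertices with no matching of $r+1$ edges has at most
$$\max\Big\{\binom{2r+1}2,\ \binom r2+r(N-r)\Big\}$$
edges. Take $N=2n+1$ and $r=n-1$. A set meeting every member of $\mathcal M$ then has at least $\min\{4n-1,\binom{n+2}2\}$ edges. This is at least $4n-2$, since
$$\binom{n+2}2-(4n-2)=\frac{(n-2)(n-3)}2\ge0.$$
So some member of $\mathcal M$ avoids $T$. By Lemma 6, both ranks are at least $2n-2$.

### The upper bound

The averaging argument with star multipliers below follows the approach of [MS].

**Proposition 7.** Let $n\ge2$ and $k(k-1)\ge2n-2$. Every $x$ in $\mathrm{BZ}^k(P_n)$ or $\mathrm{BZ}'^k(P_n)$ satisfies $x(E(Q))\le\Phi(t,k)$ for every vertex set $Q$ of size $2t+1\ge3$.

*Proof.* Let $Y$ be a feasible matrix for $x$. We have $(k-1)\lfloor(k+1)/2\rfloor\ge n-1$. By Lemma 5(a), each matching with at most $n-1$ edges is a union of at most $k-1$ walls, and each matching is a union of at most $k$ walls.

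Put $z_K=Y[[K],F]$ for matchings $K$, and $z_K=0$ for other edge sets. In both operators, (B5) sets an entry to zero if its index sets force two adjacent edges to be $1$.

*Step 1: a column identity.* Let $I$ be a matching with $|I|\le n-1$. Let $W$ be as in Lemma 5(b) and vertex-disjoint from $I$. Then $\beta=[I,W]$ is an index set. When $|W|=k+1$, it appears as $[I,\emptyset;W,k+1]$. We claim that for $|J|\le1$,
$$Y[\beta,[J]]=z_{I\cup J}-\sum_{e\in W}z_{I\cup J\cup\{e\}}.\tag{4}$$

The partition equations express $y_{[I]}$ as a sum over all $0/1$ patterns on $W$. For $\mathrm{BZ}$, take $W$ as the last wall. Patterns with two ones contribute zero. So with $\alpha_e=[I+e,W-e]$,
$$Y[\beta,[J]]=z_{I\cup J}-\sum_{e\in W}Y[\alpha_e,[J]].$$

Let $K=I\cup J\cup\{e\}$. If $K$ is not a matching, then $Y[\alpha_e,[J]]=0=z_K$. Otherwise $Y[\alpha_e,[J]]=Y[\alpha_e,[K]]$ by (B1). In column $[K]$ we have $y_F=z_K$, $\ y_f=z_K$ for $f\in I+e$, and $y_{\bar f}=z_K$ for $f\in W-e$. So (1) and (B2) force $y_{\alpha_e}=z_K$. This proves (4).

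*Step 2: averaging.* Let $a_m$ be the average of $z_I$ over matchings of size $t-m$ inside $Q$. Put $d_0=a_0$ and $d_m=a_m-2m\,a_{m-1}$.

For $1\le m\le t$, choose such an $I$, and let $Q'$ be the $2m+1$ vertices of $Q$ that it misses. Choose distinct $u,v\in Q'$, and a set $W$ of $\rho_m$ edges from $u$ to $Q'\setminus\{u,v\}$. In column $[I,W]$, (B2) gives $y_F-\sum_{w\in Q'-v}y_{vw}\ge0$. Substituting (4) and averaging over all choices yields
$$a_m-\rho_ma_{m-1}-2m\,a_{m-1}+\rho_m(2m-2)a_{m-2}\ge0,$$
where the last term is absent for $m=1$. This says $d_m\ge\rho_md_{m-1}$.

Since $a_t=1$, unrolling $a_m=d_m+2m\,a_{m-1}$ gives
$$1=\sum_{m=0}^td_m\prod_{i=m+1}^t2i\ \le\ d_t\sum_{m=0}^t\frac{b_m}{b_t}.$$
Therefore $x(E(Q))=t(2t+1)a_{t-1}=(t+\frac12)(1-d_t)\le\Phi(t,k)$. ∎

Put $b_m^*=\prod_{i\le m}\frac{2i-1}{2i}$. By induction,
$$b^*_0+\dots+b^*_t=(2t+1)b^*_t.\tag{5}$$
For $k=2n-2$, Proposition 7 applies, and $b_m=b_m^*$ for $m\le n$. Thus $\Phi(t,k)=t$ for all $t\le n$. Edmonds' theorem completes the proof of Theorem 1. ∎

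## 5. Proof of Theorem 2

We construct a functional that attains equality in Proposition 7. Put $q=k+1$, and now define
$$a_0=d_0=1,\qquad d_m=\rho_md_{m-1},\qquad a_m=d_m+2m\,a_{m-1}.$$
If $2m-1\le q$, then $d_m=(2m-1)!!$ and $a_m=(2m+1)!!$.

The functions $x_I$, for matchings $I$, form a basis of the functions on matchings. Define
$$L(x_I)=a_{n-|I|}/a_n.\tag{6}$$
The last computation in the proof of Proposition 7 gives $L(x(E))=\Phi(n,k)$.

For an edge set $T$, let $\mu_j(T)$ be its number of $j$-edge matchings. For a sequence $c$, put $\langle T,c\rangle=\sum_j(-1)^j\mu_j(T)c_j$. Define
$$A_m(T)=\langle T,(a_{m-j})_j\rangle,\qquad D_m(T)=\langle T,(d_{m-j})_j\rangle,$$
for $T$ touching at most $2m+1$ and at most $2m$ vertices, respectively.

The function $x_I\bar x_T$ is zero unless $I$ is a matching disjoint from $T$. In that case let $m=n-|I|$, and let $T'$ consist of the edges of $T$ vertex-disjoint from $I$. Expanding the product gives
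$$L(x_I\bar x_T)=A_m(T')/a_n,\qquad L(s_vx_I\bar x_T)=D_m(T'-v)/a_n.\tag{7}$$
The second formula assumes that $I$ misses $v$; otherwise $s_vx_I=0$. So (C2) and (C1) follow from the next two lemmas.

**Lemma 8.** If $|T|\le q$, then $0\le D_m(T)\le d_m$.

*Proof.* If $2m-1\le q$, inclusion–exclusion shows that $D_m(T)$ counts the perfect matchings of $K_{2m}$ avoiding $T$.

Otherwise order $T$, and let $T_e$ consist of the edges before $e$ that are disjoint from $e$. Then
$$D_m(T)=d_m-\sum_{e\in T}D_{m-1}(T_e).$$
By induction each summand lies in $[0,d_{m-1}]$, and $d_m=q\,d_{m-1}$. ∎

**Lemma 9.** If $q\ge500$ and $|T|\le2q+1$, then $A_m(T)\ge0$.

*Proof.* We use induction on $m$. If $2m-1\le q$, then $A_m(T)$ counts the $m$-edge matchings of $K_{2m+1}$ avoiding $T$. So assume $2m-1>q$.

*Step 1: reduction to threshold graphs.* We use the Kelmans transformation, whose effect on matchings was studied in [Cs]. Among graphs on $2m+1$ vertices with at most $2q+1$ edges, choose $T$ to minimise $A_m(T)$. Subject to that, maximise the sum of the squared degrees.

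Let $N(\cdot)$ and $N[\cdot]$ denote open and closed neighbourhoods. Suppose that for some $u,v$, both $X=N(u)\setminus N[v]$ and $X'=N(v)\setminus N[u]$ are nonempty. Form $T^*$ by replacing $uw$ with $vw$ for all $w\in X$. The sum of squared degrees grows by $2|X||X'|$.

Compare the matchings of $T$ and $T^*$ according to the set of partners of $u$ and $v$. The counts differ only when one partner is in $X$ and the other is in $X'$. Hence
$$A_m(T)=A_m(T^*)+\sum_{w\in X,\ w'\in X'}A_{m-2}(T-\{u,v,w,w'\})\ge A_m(T^*).$$
This contradicts the choice of $T$.

So no such pair $u,v$ exists in $T$, nor in any induced subgraph. In such a graph, a vertex $v$ of maximum degree satisfies $N(u)\subseteq N[v]$ for every $u$. It is therefore adjacent to all other non-isolated vertices.

Put $T_0=T$. While $T_i$ has edges, obtain $T_{i+1}$ by deleting a vertex of maximum degree $\delta_i$. Then $T_i$ touches exactly $\delta_i+1$ vertices, and $\delta_0>\delta_1>\cdots$.

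Write $\delta=\delta_i$. A $j$-edge matching of $T_{i+1}$ extends to the deleted vertex in $\delta-2j$ ways. So
$$\langle T_i,c\rangle=\langle T_{i+1},c'\rangle,\qquad c'_j=c_j-(\delta-2j)c_{j+1}\quad(0\le2j\le\delta).\tag{8}$$
Here and below, terms with a zero coefficient are omitted. We may assume $T\neq\emptyset$, and (8) gives
$$A_m(T)=D_m(T_1)+(2m-\delta_0)A_{m-1}(T_1).$$
By induction it suffices to prove $D_m(T_1)\ge0$. By Lemma 8 we may assume $|T_1|>q$. Then
$$\delta_1\le q-1,\qquad\delta_1+|T_1|\le2q.\tag{9}$$

*Step 2: the effect of one deletion.* For a positive sequence $(c_j)_{0\le 2j\le\delta+1}$, put $G_j=c_j/c_{j+1}+2j$. Suppose that $G_j\ge\gamma>\delta$ wherever $G_j$ is defined.

For $2j<\delta$ we have $c'_j=c_{j+1}(G_j-\delta)$, and for $2j=\delta$ we have $c'_j=c_j$. So $c'$ is positive. For $2j+2\le\delta$, direct substitution shows that $G'_j=c'_j/c'_{j+1}+2j$ satisfies
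$$G'_j=2j+(1+\lambda_j)(G_j-\delta)=G_j-2-\lambda_j(G_{j+1}-G_j),\qquad\lambda_j=\frac{\delta-2j-2}{G_{j+1}-\delta},\tag{10}$$
with $\lambda_j=0$ when $2j+2=\delta$. This has two consequences.

**(i)** If $c$ is positive and all $G_j\ge|T_i|$, then $\langle T_i,c\rangle\ge0$.

This is immediate when $T_i$ is empty or a star. Otherwise $|T_i|>\delta_i$, and the first expression in (10) gives $G'_j\ge|T_i|-\delta_i=|T_{i+1}|$. Now iterate.

**(ii)** Suppose also that all $|G_{j+1}-G_j|\le\omega$, and let $\lambda\ge\delta/(\gamma-\delta)$. The second expression in (10) gives
$$G'_j\ge\gamma-2-\lambda\omega,\qquad|G'_{j+1}-G'_j|\le(1+2\lambda)\omega.$$

We apply these facts to $T_1$, starting from $c_j=d_{m-j}$. Here $G_j=\min(q+2j,\,2m-1)$. So $G_j\ge q$ and $0\le G_{j+1}-G_j\le2$.

*Step 3: the case $\delta_1\ge q/2+2$.* Put $\eta=q-\delta_1\ge1$. Then $(G_j-\delta_1)/(G_{j+1}-\delta_1)\ge\eta/(\eta+2)$ and $\delta_1-2\ge\eta+2$. By (10),
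$$G'_j\ge\eta+2j+(\delta_1-2j-2)\frac{\eta}{\eta+2}\ge\eta+(\delta_1-2)\frac\eta{\eta+2}\ge2\eta.$$
By (9), $|T_2|\le2\eta$. So (i) finishes this case.

*Step 4: the case $\delta_1<q/2+2$.* Put $\gamma_*=3q/4$, and let $r\ge1$ be least with $|T_{r+1}|\le\gamma_*$. By (9),
$$\delta_1+\dots+\delta_r=|T_1|-|T_r|+\delta_r<5q/4.$$
Also $\binom{\delta_r+1}2\ge|T_r|>3q/4$, which forces $\delta_r\ge\sqrt q$. Hence $r\le\frac54\sqrt q$.

For $1\le i\le r$, the numbers $\tau_i=\delta_i/\gamma_*$ are at most $0.7$, and their sum is at most $5/3$. Define
$$\omega_i=2\prod_{l=1}^i\frac{1+\tau_l}{1-\tau_l},\qquad\gamma_i=q-2i-\frac{\omega_i-2}2\qquad(0\le i\le r).$$
By convexity, $\ln\frac{1+\tau}{1-\tau}\le2.5\,\tau$ on $[0,0.7]$. So $\omega_i\le2e^{25/6}<130$. Since $q\ge500$,
$$\gamma_i\ge q-2.5\sqrt q-64\ge\gamma_*.$$

Apply (ii) at the $i$-th deletion with $\lambda=\tau_i/(1-\tau_i)$. Note that $(1+2\lambda)\omega_{i-1}=\omega_i$ and $\lambda\omega_{i-1}=(\omega_i-\omega_{i-1})/2$. By induction, the sequence after $i$ deletions is positive and satisfies $G_j\ge\gamma_i$ and $|G_{j+1}-G_j|\le\omega_i$.

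After $r$ deletions we have $G_j\ge\gamma_*\ge|T_{r+1}|$, and (i) finishes the proof. ∎

**Proof of Theorem 2(a).** By (7) and Lemmas 8 and 9, the functional (6) satisfies (C1) and (C2) when $k\ge500$. The functional for $k=500$ also satisfies these conditions at every lower level. Hence, for all $k$,
$$\mathrm{val}(n,k)\ge\Phi(n,\max(k,500)).\tag{11}$$
Proposition 7 with $Q=V$ gives the matching upper bound. ∎

**Proof of Theorem 2(b).** Write $\Phi(n,k)=n+\frac12(1-R_k)$, where $R_k=(2n+1)b_n/\sum_{m\le n}b_m$. Each ratio $b_m/b_n$ is nonincreasing in $k$, so $R_k$ is nondecreasing in $k$.

Let $m_0=\lfloor(q+1)/2\rfloor\le n$, and put
$$\pi=\frac{b_n}{b_n^*}=\prod_{i=m_0+1}^n\frac q{2i-1}.$$
We have $b_m\le b_m^*$, with equality for $m\le m_0$. Also $b^*_m$ is decreasing. So (5) gives $q\,b_n^*\le\sum_{m\le n}b_m\le(2n+1)b_n^*$, that is,
$$\pi\le R_k\le\frac{2n+1}{q}\,\pi.$$

Fix $C>0$, and suppose first that $r:=2n-k\le C\sqrt n$. Part (a) applies for large $n$, and
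$$-\ln\pi=\sum_{i=m_0+1}^n\frac{2i-1-q}q+O\Big(\frac{r^3}{n^2}\Big)=\frac{r^2}{8n}+o(1).$$
This proves the estimate uniformly in that range.

Now suppose $r>C\sqrt n$. By (11) and the monotonicity of $R_k$,
$$n+\tfrac12-\tfrac12e^{-C^2/8}-o(1)\le\mathrm{val}(n,k)\le n+\tfrac12.$$
The claimed expression lies in the same interval. Since $C$ is arbitrary, the result follows. ∎

## 6. Proof of Theorem 3

A function on matchings has *degree at most $h$* if it lies in the span of the $x_I$ with $|I|\le h$.

### The upper bound

We use interpolation by a nonnegative univariate polynomial, as in [FSP].

Let $k=\lfloor\sqrt n\rfloor+1$ and $h=\lfloor n/2\rfloor+1$. The integer $k\lfloor(k+1)/2\rfloor$ is at least $k^2/2>n/2$, so it is at least $h$. By Lemma 5(a), $[I]$ is an index set for every matching $I$ with $|I|\le h$.

Let $Y\succeq0$ be feasible. By (B1) and (B5), the rule $L(x_Ix_J)=Y[[I],[J]]$ defines a functional on the functions of degree at most $2h$. It satisfies $L(g^2)\ge0$ whenever $\deg g\le h$.

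Put $r=2h-1\ge n$, and consider
$$\sigma(\xi)=\xi\Big(1-\prod_{i=1}^{r}\Big(1-\frac\xi i\Big)\Big).$$
This polynomial is nonnegative on $\mathbb R$:

- For $\xi<0$, the product exceeds $1$.
- For $\xi\ge r$, the product is nonpositive, because $r$ is odd.
- For $j\le\xi\le j+1\le r$ with $j$ a nonnegative integer, the product has absolute value at most $j!\,(r-j)!/r!\le1$.

Thus $\sigma$ is a sum of squares of polynomials of degree at most $h$. Also $\sigma(\xi)=\xi$ for $\xi\in\{0,\dots,n\}$.

For $|Q|=2t+1$, the function $f=t-x(E(Q))$ takes values in $\{0,\dots,n\}$ on matchings. Hence $L(f)=L(\sigma(f))\ge0$. By Edmonds' theorem, both ranks are at most $k$.

### The lower bound

Define
$$L(x_I)=\prod_{i=0}^{|I|-1}\frac1{2n-2i}$$
for matchings $I$. Then $L(x(E))=n+\frac12$. Checking on monomials gives
$$L(s_vf)=0\quad\text{whenever }\deg f\le n-1.\tag{12}$$

The next lemma is Potechin's sharp form [Po] of Grigoriev's lower bound [Gr] for the parity principle. We include a short version of his symmetry argument.

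**Lemma 10.** If $2h\le n$ and $\deg f\le h$, then $L(f^2)\ge0$.

*Proof.* We first show that
$$L(x_J\bar x_{E(C)})\ge0\tag{13}$$
whenever the matching $J$ misses the vertex set $C$ and $|J|+|C|\le n$. This is clear for $C=\emptyset$. For $v\in C$,
$$x_J\bar x_{E(C)}=x_J\bar x_{E(C-v)}\Big(s_v+\sum_{w\notin C}x_{vw}\Big).$$
The $s_v$ term contributes zero by (12). The other terms contribute nonnegatively by induction on $|C|$.

Suppose the lemma fails. Give the functions of degree at most $h$ the inner product in which the $x_I$ are orthonormal. The form $L(fg)$ then has an eigenspace with a negative eigenvalue. The orthogonal projection onto it commutes with vertex permutations.

Some $x_I$ has a nonzero projection $f$. Let $A$ be the vertex set of $I$, so that $|A|\le n$. Then $L(f^2)<0$, and $f$ is invariant under permutations of $V\setminus A$.

So $f$ is a linear combination of orbit sums
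$$x_J\prod_{b\in B}\Big(\sum_{w\notin A}x_{bw}\Big)\binom{x(E(V\setminus A))}{j},$$
where $J$ is a matching inside $A$, the set $B\subseteq A$ is missed by $J$, and $|J|+|B|+j\le h$. We have
$$\sum_{w\notin A}x_{bw}=1-\sum_{a\in A-b}x_{ba}-s_b,$$
$$2x(E(V\setminus A))=2n+1-2|A|+2x(E(A))+\sum_{v\in A}s_v-\sum_{v\notin A}s_v.$$
Substituting gives $f=g+\sum_vs_vp_v$. Here $g$ depends only on edges inside $A$, $\deg g\le h$, and $\deg p_v\le h-1$.

By (12), $L(f^2)=L(g^2)$. But $g^2$ is a nonnegative combination of the indicators $x_J\bar x_{E(C)}$, where $J$ is a matching inside $A$ and $C$ is the set of vertices of $A$ that it misses. So $L(g^2)\ge0$ by (13), a contradiction. ∎

Now let $k\le\lfloor\sqrt n\rfloor-1$ and $h=k(k+1)/2$, so that $2h\le n-k-1$. By Lemma 5(c), every function of the variables of one tier has degree at most $h$. Thus (12) gives (C2), and Lemma 10 shows that the matrix $(L(1_\alpha1_\beta))$ is positive semidefinite.

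For (C1), let $I\cup T$ lie in a union of two tiers, with $|T|\le2k+3$. We prove
$$0\le L(x_I\bar x_T)\le L(x_I)$$
by induction on $|T|$. We may assume that $I$ is a matching, and that $T=\{e_1,e_2,\dots\}$ is nonempty and vertex-disjoint from $I$. Then $|I|+1\le2h$ by Lemma 5(c), so $m=n-|I|\ge k+2$. We have
$$L(x_I\bar x_T)=L(x_I)-\sum_iL\big(x_{I+e_i}\,\bar x_{\{e_1,\dots,e_{i-1}\}}\big).$$
By induction each summand lies in $[0,L(x_I)/(2m)]$. There are at most $2k+3<2m$ summands, so the claim follows.

By Lemma 6, both semidefinite relaxations at level $k$ contain a point with $x(E)=n+\frac12$. This proves Theorem 3. ∎

## 7. Proof of Theorem 4

The integer points of $\mathrm{FRAC}(K_N)$ are $0$ and the unit vectors.

**Lower bound.** Suppose $N\ge2k+4$. Let $L$ give weight $1/(2k+3)$ to each unit vector, and weight $1-N/(2k+3)$ to $0$.

Condition (C1) is clear for $I\ne\emptyset$. For $I=\emptyset$ it reads $1-|T|/(2k+3)\ge0$. On integer points $1-x_i-x_j=\bar x_i\bar x_j$, so (C2) follows from the same computation. Since $\sum_iL(x_i)>1$, Lemma 6 shows that level $k$ is not exact.

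**Upper bound.** Let $k=\lceil(N-3)/2\rceil\ge2$. Every $(k+1)$-set is a wall, formed from the edges of a cycle through it. So every $(k+2)$-set is a tier. Choose sets $T$ and $U$, of sizes $k+1$ and $k+2$, that together cover all $N$ vertices.

By (B5), an entry vanishes if its index sets force two ones. Put $\beta=[\emptyset,\emptyset;T,k+1]$ and $\alpha=[\emptyset,\emptyset;U,k+1]$. In every column, (B4) then gives
$$y_\beta=y_F-\sum_{i\in T}y_i,\qquad y_\alpha=y_F.$$
Inequality (2) for $\alpha$ becomes $\sum_{i\in U}y_i\le y_F$.

By the symmetry of $Y$, column $\beta$ has $y_F=1-x(T)$ and $y_i=x_i$ for $i\notin T$. Hence $x(U\setminus T)\le1-x(T)$. This is the clique inequality $\sum_ix_i\le1$, which together with $x\ge0$ defines the integer hull. ∎
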